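# Self-organized and driven clusters of coupled logistic maps on arbitrary networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We study which synchronized clusters can form when fully chaotic logistic maps are coupled on a connected network. Nodes with the same coupling environment are known to synchronize at strong coupling. We prove a converse for every network and all but finitely many coupling strengths. On every limit set that contains a dense orbit, apart from finitely many periodic orbits, all nodes of a cluster have the same fraction of their connections in each cluster. The proof classifies all invariant algebraic varieties of the coupled dynamics at transcendental coupling. Together with a Lyapunov function, it places the globally stable clusters of any network between two partitions computed from its spectrum. For the rewiring from two complete subgraphs to a bipartite network, it determines the clusters and the step at which they turn from self-organized to driven.

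## 1. Introduction

Networks of interacting chaotic units often split into groups that evolve in step internally and differently from one another. Kaneko described such dynamical clusters in globally coupled maps [1], and Manrubia and Mikhailov related them to the connections of random networks [2]. A basic question is how much the clusters say about the underlying network.

Jalan and Amritkar distinguished self-organized clusters, with connections mostly inside, from driven clusters, with connections mostly outside [3]. The two types were analysed on complete and complete bipartite networks in [4]. Singh and Jalan [5] then rewired two complete subgraphs into a bipartite network and observed a transition from the first type to the second. Their Lyapunov function shows that nodes with the same neighbours synchronize at strong coupling, and they conclude that a cluster consists of nodes with a similar coupling environment. That analysis proves one direction, for one family of networks. It does not exclude further clusters among nodes with different environments, although these would change the count of inter- and intra-cluster connections.

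A common environment is formalized by balanced, or equitable, partitions [6, 7]. Stability theory starts from such a partition and gives either sufficient global conditions [8, 9] or linear criteria [10]. Bayani et al. predict the clusters from eigenvectors, approximating the cluster dynamics by the fully synchronized one [11]. Converse statements, in which synchrony forces balance, are known for differential equations when the synchrony survives arbitrary admissible perturbations or the vector field is generic [12, 13]. They do not apply to a given map such as the logistic map. In algebraic dynamics, Medvedev and Scanlon classified the invariant varieties of *uncoupled* polynomial maps [14]. Uncoupled logistic maps have infinitely many of them, such as the curves $x_j=f^m(x_i)$.

In this paper we prove the converse for the model of [5] itself. The local map is fixed, the network is arbitrary, and only finitely many coupling strengths are excluded. The result covers weak as well as strong coupling and needs no stability assumption.

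Section 2 gives the model. Section 3 defines the clusters and states the general results, and Section 4 applies them to the rewiring. Sections 5 and 6 contain the proofs. Section 7 concludes.

## 2. Coupled dynamics on networks

Take a connected undirected network with $N\ge2$ nodes, $N_c$ connections, adjacency matrix $C$ and degrees $k_i$. The dynamics is

$$x_i(t+1)=(1-\varepsilon)f(x_i(t))+\frac{\varepsilon}{k_i}\sum_jC_{ij}f(x_j(t)),\qquad f(x)=4x(1-x),\tag{1}$$

with $x_i\in[0,1]$ and $0<\varepsilon\le1$. Put $P_{ij}=C_{ij}/k_i$ and $W=(1-\varepsilon)I+\varepsilon P$. Both matrices are self-adjoint for the inner product $\sum_i k_iu_iv_i$. An eigenvalue $\theta\in[-1,1]$ of $P$ gives the eigenvalue $\lambda=1-\varepsilon(1-\theta)$ of $W$. The eigenvalue $\theta=1$ is simple, with eigenvector $\mathbf 1=(1,\dots,1)$.

In the variables $w_i=2-4x_i$, Eq. (1) is the iteration of

$$F(w)=W(w^2)-2\cdot\mathbf 1\tag{2}$$

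on the cube $K=[-2,2]^N$. Powers of vectors are taken coordinate by coordinate. The points $2\cdot\mathbf 1$, called the *corner*, and $-\mathbf 1$ are fixed, with Jacobians $4W$ and $-2W$. The point $0$ reaches the corner in two steps.

## 3. Synchronized clusters

Two nodes belong to the same cluster of an orbit if $x_i(t)-x_j(t)\to0$. This defines the *cluster partition* of the orbit. As in [3, 5], $f_{intra}$ and $f_{inter}$ are the fractions of connections inside clusters and between clusters.

For a partition $\Pi$, let $\Delta_\Pi$ be the space of vectors that are constant on its cells. We call $\Pi$ and $\Delta_\Pi$ *balanced* if any two nodes of a cell have the same fraction of their connections in each cell. Equivalently, $P\Delta_\Pi\subset\Delta_\Pi$. A balanced subspace is mapped into itself by $F$, so balance is sufficient for a pattern to persist. Let $B_\Pi$ be the union of the balanced subspaces contained in $\Delta_\Pi$.

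**Theorem 1.** *For every connected network there is a finite set $\mathcal E$ such that the following holds for $\varepsilon\in(0,1]\setminus\mathcal E$. Let an orbit have limit set $\omega$ and cluster partition $\Pi$. Unless $\omega$ is one of finitely many exceptional periodic orbits:*

*(a) $\omega\subset B_\Pi$, and $\Pi$ is a common refinement of balanced partitions;*

*(b) if $\omega$ contains a dense orbit, then $\Pi$ is balanced.*

Part (b) applies to periodic, quasiperiodic and chaotic attractors with a dense orbit. On such an attractor, outside the exceptions, all nodes of a cluster have the same fraction of intra-cluster connections. A cluster therefore cannot mix self-organized nodes with driven nodes.

**The periodic exceptions do occur.** Write $y=w^2-2$, and call the mean of $y$ over the neighbours of a node its input. Let two unconnected nodes with the same neighbours and constant input $u$ exchange values $\alpha\ne\beta$ at each step. Subtracting their equations gives $\alpha+\beta=-1/(1-\varepsilon)$. Adding them shows that their mean $y$ is

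$$\bar y=-\frac1{2(1-\varepsilon)^2}-\frac{\varepsilon}{1-\varepsilon}\,u .$$

Take hubs $h_0,\dots,h_3$, a node $z$ with a leaf attached, and three such pairs. Join the first pair to $h_0$, the second to $h_0,z$, and the third to $h_1,h_2,h_3,z$. If the hubs have a common value, the input of the third pair is the mean of the inputs of the other two. Since $\bar y$ is affine in $u$, all hubs then receive the same input.

The stationary equations for the hubs, $z$ and the leaf have the nondegenerate solution $w=-1$ at $\varepsilon=0$, which continues to small $\varepsilon>0$. The inputs of the hubs and of $z$ are then near $-1/2$ and $-3/5$, so their values differ, and the three pairs follow different cycles. The hubs form an unbalanced cluster of a period-two orbit.

**Globally stable clusters.** Let $\Pi^*$ be the partition in which two nodes share a cell when $x_i(t)-x_j(t)\to0$ uniformly over all initial conditions. Let $\Delta(s)$ be the smallest balanced subspace containing all eigenvectors of $W$ with $|\lambda|>s$. It exists because intersections of balanced subspaces are balanced.

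**Theorem 2.** *For every connected network and $\varepsilon\in(0,1]\setminus\mathcal E$,*

$$\Delta(1/2)\subset\Delta_{\Pi^*}\subset\Delta(1/4).$$

*In particular, if no eigenvalue satisfies $1/4<|\lambda|\le1/2$, then $\Pi^*$ is exactly the coarsest balanced partition on whose cells all eigenvectors with $|\lambda|>1/2$ are constant.*

The second inclusion is the usual Lyapunov bound [4, 8]. The first is new.

## 4. Evolution of synchronized clusters with network rewiring

The rewiring of [5] starts from two complete subgraphs of $M$ nodes each, joined by one connection. We rewire the two ends of that connection first. After $n$ steps there are four groups. The groups $S_1$ and $S_3$ are complete subgraphs of $M-n$ nodes. The rewired groups $S_2$ and $S_4$ have $n$ nodes each and no internal connections. Consecutive groups in the chain $S_1,S_4,S_2,S_3$ are completely joined.

**Theorem 3.** *Let $M\ge5$ and $2\le n\le M-2$.*

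*(a) For all but finitely many $\varepsilon\in[3/4,1]$, every orbit either synchronizes completely, or has exactly the four clusters $S_1,\dots,S_4$, or converges to one of finitely many exceptional periodic orbits.*

*(b) For every $\varepsilon\in[5/6,1]$, the globally stable clusters are exactly $S_1,\dots,S_4$.*

The network has $M^2-M+n$ connections, so the four-cluster state has

$$f_{intra}=\frac{(M-n)(M-n-1)}{M^2-M+n},\qquad f_{inter}=1-f_{intra}.\tag{3}$$

Inter-cluster connections dominate exactly when

$$n>M-\tfrac14\left(1+\sqrt{1+8M^2}\right).$$

For large $M$ the transition is thus at $n/M=1-1/\sqrt2$. For $M=50$, the size used in [5], the first dominantly driven step is $n=15$.

## 5. Invariant variety analysis

We now regard $F$ as a map of $\mathbb C^N$, and $\Delta_\Pi$ as a complex subspace.

**Theorem 4.** *Let $\varepsilon$ be transcendental. Every algebraic set $V\subset\mathbb C^N$ with $F(V)=V$ is a union of balanced subspaces and finitely many points.*

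The idea is to move $\varepsilon$ to a negative value, where all bounded complex orbits are real. A topological argument then forces $V$ through the corner, and the local structure there forces it to be linear.

### 5.1 Reduction to negative coupling

Since $W$ is invertible, $F$ is a finite map, and it extends to a morphism of $\mathbb P^N$ given by quadratic forms. It permutes the irreducible components of $V$. We may therefore assume that $V=V_0\cup\dots\cup V_{\ell-1}$ is a single cycle of components of dimension $d\ge1$, with $F(V_t)=V_{t+1}$ and indices taken modulo $\ell$. We must show that $V$ is a balanced subspace.

Any transcendental number can be sent to any other by a field automorphism of $\mathbb C$. Such an automorphism conjugates the corresponding maps $F$, takes algebraic sets to algebraic sets, and preserves every $\Delta_\Pi$. So we may assume that $-1<\varepsilon<0$, with $|\varepsilon|$ small enough for Lemma 3 below. Then

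$$W^{-1}=\frac1{1+|\varepsilon|}\sum_{m\ge0}\left(\frac{|\varepsilon|}{1+|\varepsilon|}P\right)^m$$

has strictly positive entries and row sums one, and orbits satisfy

$$w(t)^2=2\cdot\mathbf 1+W^{-1}w(t+1).\tag{4}$$

Let $J\subset\mathbb C^N$ be the set of points with bounded forward orbit.

**Lemma 1.** *The set $J$ lies in the real cube $K$. The only point of $J$ with a zero coordinate is $0$. A point of $J$ is determined by the signs of the coordinates along its orbit.*

*Proof.* The filled ellipse $O_r=\{2\cosh z:|\mathrm{Re}\,z|\le r\}$ is convex, and $u^2-2\in O_r$ exactly when $u\in O_{r/2}$. By (4), if all coordinates along an orbit lie in $O_r$, then they all lie in $O_{r/2}$. Repeating this puts them in $O_0=[-2,2]$.

If $w\in J$ and $w_i=0$, then $(W^{-1}F(w))_i=-2$. Positivity of $W^{-1}$ forces $F(w)=-2\cdot\mathbf 1$, so $w=0$.

Finally, write $w_i=2\cos\vartheta_i$ with $\vartheta_i\in[0,\pi]$, and use the maximum distance in the angles. Concavity gives

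$$\sum_j(W^{-1})_{ij}\sqrt{4-w_j^2}\le\sqrt{4-(W^{-1}w)_i^2},$$

so $W^{-1}$ does not expand this distance. Each map $u\mapsto\pm\sqrt{2+u}$ halves it. By (4), two points with the same sign sequence are within $2^{-m}\pi$ of each other for every $m$. ∎

Let $K_r$ be the closed complex polydisc of radius $r\ge2$. By (4), the compact sets $F^{-m}(K_r)$ decrease, and their intersection is $J$. Hence $J$ is compact, and a compact set disjoint from $J$ eventually leaves every polydisc for good.

### 5.2 Varieties through the corner

The next proof starts by constraining invariant varieties with independent multipliers at a fixed point, a method used in [15].

**Lemma 2.** *If the corner is an accumulation point of $V\cap K$, then $V$ is a balanced subspace.*

*Proof.* The matrix $A=4W$ is diagonalizable with eigenvalues in $[4,12)$. A product of two or more of them is at least $16$, so there are no resonances. Poincaré's theorem gives an entire map $\Phi$ with

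$$F\circ\Phi=\Phi\circ A,\qquad\Phi(0)=2\cdot\mathbf 1,\qquad D\Phi(0)=I.$$

Since $\Phi^{-1}(2\cdot\mathbf 1+A^{-m}\xi)=A^{-m}\xi+O(16^{-m})$, we have, locally uniformly,

$$\Phi(\xi)=\lim_{m\to\infty}F^m(2\cdot\mathbf 1+A^{-m}\xi).\tag{5}$$

On the diagonal, $\Phi(z\mathbf 1)=2\cosh(\sqrt z)\,\mathbf 1$. There $DF$ is a scalar multiple of $W$, so (5) shows that $D\Phi(z\mathbf 1)$ is a scalar matrix. At $z_0=-\pi^2/4$ this gives

$$\Phi(z_0\mathbf 1)=0,\qquad D\Phi(z_0\mathbf 1)=(2/\pi)I.\tag{6}$$

*The germ of $V$ is a cone in these coordinates.* The distinct eigenvalues $4(1-\varepsilon(1-\theta))$ of $A$ are multiplicatively independent, because the $\theta$ are distinct algebraic numbers and $\varepsilon$ is transcendental. Let $\mathcal I$ be the ideal of the germ of $\Phi^{-1}(V)$ at $0$. It is stable under composition with $A$.

Grade power series by their degree in each eigenspace of $A$. Composition with $A$ multiplies terms of different multidegrees by different numbers. Thus each multihomogeneous part of an element of $\mathcal I$ lies in $\mathcal I$ modulo every power of the maximal ideal. By Krull's intersection theorem, these parts lie in $\mathcal I$ and generate it.

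The germ is therefore that of an algebraic cone $\mathcal C$ of pure dimension $d$, and $\mathcal C$ is the tangent cone of $V$ at the corner. Each component of $\mathcal C$ is stable under independent rescaling of the eigenspaces, and in particular under $W^{\pm1}$. The functional equation gives $\Phi(\mathcal C)\subset V$.

Call a component $Y$ a *cylinder* if $Y+\mathbb C\mathbf 1=Y$. Rescaling the $\mathbf 1$-coordinate shows that every component not contained in the hyperplane $\sum k_i\xi_i=0$ is a cylinder. By hypothesis, $\mathcal C$ contains a nonzero vector with all coordinates $\le0$. So some component $Y$ is a cylinder, and it contains $\mathbf 1$.

*The square of $Y$ is also a cylinder.* For $y\in Y$, Eq. (6) shows that $V$ contains the curve

$$\Phi(z_0\mathbf 1+\tau y)=(2/\pi)\tau y+O(\tau^2).$$

Since $F^2(u)=2\cdot\mathbf 1-4W^2(u^2)+O(|u|^4)$, we get $W^2(y^2)\in\mathcal C$, and so $y^2\in\mathcal C$. The set $Y'=\{y^2:y\in Y\}$ is closed and irreducible of dimension $d$, so it is a component of $\mathcal C$. It contains $\mathbf 1$, so it is a cylinder.

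*The cone $Y$ is linear.* Let $\Pi$ group the coordinates that agree identically on $Y$. Choose a general $y\in Y$. Its coordinates on different cells differ. For all but finitely many $s$, the point $y+s\mathbf 1$ is smooth on $Y$, has no zero coordinate, and has a square that is smooth on $Y'$.

For these $s$, multiplication by $y+s\mathbf 1$ maps $T_yY=T_{y+s\mathbf 1}Y$ onto a tangent space of $Y'$, and that space contains $\mathbf 1$. Hence

$$(y+s\mathbf 1)^{-1}\in T_yY.$$

The functions $s\mapsto1/(c+s)$ with distinct $c$ are linearly independent, so these vectors span $\Delta_\Pi$. Since $Y\subset\Delta_\Pi$, we obtain $Y=\Delta_\Pi$. This subspace is stable under $W$, so it is balanced.

By (5), $\Phi(Y)\subset Y$, and $\Phi(Y)$ contains an open subset of $Y$. Thus $Y\subset V$. It is a component of $V$ fixed by $F$, so $V=Y$. ∎

### 5.3 Dynamics at infinity

On real points at infinity, $F$ acts as the map $h_\varepsilon[a]=[W(a^2)]$ of $\mathbb{RP}^{N-1}$.

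**Lemma 3.** *For all sufficiently small $\varepsilon\ne0$, every nonempty closed set that $h_\varepsilon$ maps into itself contains a fixed point with no zero coordinate.*

*Proof.* The fixed points of $h_0$ are the indicator vectors $e_I$ of the nonempty sets $I$ of nodes. Their multipliers are $0$ or $2$, so they are hyperbolic. Each continues to a fixed point $e_I(\varepsilon)$, analytic in $\varepsilon$. This is the only two-sided orbit staying in a certain neighbourhood of $e_I$, independent of small $\varepsilon$.

For $\varepsilon>0$, if a coordinate of a real fixed point vanishes, then so do the coordinates of all neighbouring nodes. Connectedness rules this out. By analyticity, no coordinate of $e_I(\varepsilon)$ vanishes for small $\varepsilon\ne0$ of either sign.

It remains to show that every minimal set $\Omega$ of $h_\varepsilon$ lies near one $e_I$. Put

$$\Psi(a)=\frac{\sum a_i^4}{\left(\sum a_i^2\right)^2}.$$

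Hölder's inequality gives $\Psi\circ h_0\ge\Psi$. Equality holds only on the finite set $\Sigma$ where all nonzero $|a_i|$ agree.

For $c\notin\Psi(\Sigma)$, the map $h_0$ sends $\{\Psi\ge c\}$ into $\{\Psi>c\}$, and so does $h_\varepsilon$ for small $\varepsilon$. A minimal set then lies on one side of this level. Taking a fine finite grid of levels, we find that $\Psi$ is as nearly constant on $\Omega$ as we wish, once $\varepsilon$ is small.

Thus $\Psi\circ h_0-\Psi$ is small on $\Omega$, and $\Omega$ lies near $\Sigma$. Since $\Omega=h_\varepsilon(\Omega)$, it lies near the points $e_I$. An orbit cannot jump between these fixed points, so by minimality $\Omega$ lies near just one. Therefore $\Omega=\{e_I(\varepsilon)\}$. ∎

### 5.4 Every invariant variety reaches the corner

**Lemma 4.** *The corner is an accumulation point of $V\cap K$.*

*Proof.* Let $X_t$ be the normalization of $V_t$, and $\bar X_t$ that of its projective closure. Let $\Gamma_t$ be the group of automorphisms of $V_t$ induced by changing signs of coordinates.

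Two points have the same image under $F$ exactly when they differ by signs. A general point of $V_t$ stays in $V_t$ only under sign changes that preserve $V_t$. The general fibre of $F|_{V_t}$ is therefore one $\Gamma_t$-orbit. A finite quotient of a normal variety is normal, so $F$ induces

$$X_{t+1}=X_t/\Gamma_t,\qquad\bar X_{t+1}=\bar X_t/\Gamma_t.\tag{7}$$

In particular the maps $X_t\to X_{t+1}$ are open. Some $\Gamma_t$ is nontrivial, because $F^\ell$ has degree $2^{\ell d}>1$ on $V_0$.

Let $J_t\subset X_t$ be the preimage of $J$. It is the intersection of the nested nonempty compact preimages of $F^{-m}(K_r)$, for large $r$. So it is compact and nonempty.

*Step 1: $J_t$ has no isolated point.* Suppose that $p\in J_t$ has a relatively compact open neighbourhood $U$ with $\bar U\cap J_t=\{p\}$. For each $s$, choose a compact connected set $L_s\subset X_s$ containing $J_s$. For large $m$, the set $F^m(\partial U)$ misses $L_{t+m}$. Then $F^m(U)\cap L_{t+m}$ is nonempty, open and closed in $L_{t+m}$, so it is all of $L_{t+m}$. It follows that $J_{t+m}=\{F^m(p)\}$.

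Every $J_s$ is then a single periodic point, fixed by $\Gamma_s$. When $\Gamma_s$ is nontrivial, the image of this point in $J$ has a zero coordinate, so it is $0$ by Lemma 1. But $0$ is not periodic, a contradiction.

Now suppose that the lemma is false. Then $0\notin V$. Otherwise Step 1 would make $0$, and hence the corner $F^2(0)$, an accumulation point of $V\cap J\subset K$. By Lemma 1, each sign along an orbit is locally constant on $V\cap J$, and these signs separate points. So $V\cap J$ and all the $J_t$ are totally disconnected.

*Step 2: every $X_t$ has Euler characteristic one.* We use rational cohomology, which is finite dimensional for algebraic varieties. The quotient map of a finite group action induces an injection on it [16, Ch. III].

Fix $i>0$. Let $Z_0\subset X_t$ be the preimage of a polydisc so large that $H^i(X_t)\to H^i(Z_0)$ is injective. The compact semialgebraic sets $Z_m=F^{-\ell m}(Z_0)\subset X_t$ decrease to $J_t$. A totally disconnected compact set has no Čech cohomology in positive degree. By continuity of Čech cohomology, the restriction $H^i(X_t)\to H^i(Z_m)$ is zero for some $m$.

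By (7), the composite

$$H^i(X_t)\longrightarrow H^i(Z_0)\xrightarrow{\ (F^{\ell m})^*\ }H^i(Z_m)$$

is injective. It also equals $(F^{\ell m})^*$ on $H^i(X_t)$ followed by the zero restriction. Hence $H^i(X_t)=0$. Since $X_t$ is connected, $\chi(X_t)=1$.

*Step 3: some $V_t$ is symmetric under $w\mapsto-w$.* If $V\cap\mathbb R^N$ were bounded, it would equal $V\cap J$. A totally disconnected real algebraic set is finite, contrary to Step 1. So the closure of $V$ has real points at infinity. By Lemma 3 it contains a fixed point $a$ at infinity with no zero coordinate. This point lies in the closure of every $V_t$.

Choose a component $D_0$ of the divisor $\bar X_0\setminus X_0$ containing a point above $a$, and put $D_t=F^t(D_0)$ for all $t\ge0$. Let $\nu_t$ be the multiplicity along $D_t$ of the pulled-back hyperplane at infinity. Since $F$ pulls that hyperplane back to twice itself,

$$e_t\,\nu_{t+1}=2\nu_t,$$

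where $e_t$ is the ramification index along $D_t$. There are only finitely many divisors at infinity, so the $\nu_t$ are bounded, and some $e_t>1$.

By (7), a nontrivial element of $\Gamma_t$ then fixes $D_t$ pointwise, so it fixes $a$. The only nontrivial sign change that fixes a point at infinity with no zero coordinate is $w\mapsto-w$.

Since $0\notin V_t$, this involution acts freely on $X_t$. Thus $\chi(X_t)$ is even, contradicting Step 2. ∎

Lemmas 2 and 4 prove Theorem 4.

### 5.5 Proof of Theorem 1

Fix a partition $\Pi$ and a transcendental $\varepsilon$. The algebraic sets

$$Z^{(n)}=\{w:\ w,F(w),\dots,F^n(w)\in\Delta_\Pi\}$$

decrease, so they stabilize at some $n$, and then $F(Z^{(n)})\subset Z^{(n)}$. The algebraic sets $F^m(Z^{(n)})$ also decrease and stabilize at some $m$. Theorem 4 applies to the stable set. For some $r$, we conclude that

$$F^m(Z^{(n)})\setminus B_\Pi\ \text{ has at most } r \text{ points.}\tag{8}$$

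For these fixed $n,m,r$, statement (8) is a first-order condition on $\varepsilon$ with rational coefficients. By elimination of quantifiers over $\mathbb C$, it holds either on a finite set of algebraic numbers or on the complement of such a set. It holds at a transcendental value, so it fails at only finitely many values. Let $\mathcal E$ collect these values over all $\Pi$.

Let $\varepsilon\notin\mathcal E$. Any set $\Lambda\subset\Delta_\Pi$ with $F(\Lambda)=\Lambda$ lies in $F^m(Z^{(n)})$. Hence

$$\Lambda\setminus B_\Pi\ \text{ is contained in a finite set that does not depend on }\Lambda.\tag{9}$$

Apply this to the limit set $\omega$ of an orbit with cluster partition $\Pi$. Note that $\Delta_\Pi$ is the smallest subspace of this form containing $\omega$.

Each point of the finite set $\omega\setminus B_\Pi$ has a preimage in that set, so $F$ permutes it. A limit set cannot be split into two nonempty disjoint closed forward-invariant sets. Therefore either $\omega\subset B_\Pi$, or $\omega$ is a periodic orbit in the finite set of (9).

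In the first case, let $\Pi'$ be the common refinement of the balanced partitions making up $B_\Pi$. Then $\omega\subset\Delta_{\Pi'}\subset\Delta_\Pi$, so $\Pi'=\Pi$. If $\omega$ has a dense orbit, that orbit stays in one balanced subspace of $\Delta_\Pi$, which must then be $\Delta_\Pi$. ∎

## 6. Lyapunov function analysis

The following is the contraction argument of [4, 5, 8], written for balanced subspaces.

**Lemma 5.** *Let $0<\varepsilon\le1$, and let $\Delta_1\subset\Delta_2$ be balanced subspaces. Suppose that $|\lambda|\le1/4$ for all eigenvalues of $W$ on the orthogonal complement of $\Delta_1$ in $\Delta_2$. Then every compact $\Lambda\subset K\cap\Delta_2$ with $F(\Lambda)=\Lambda$ lies in $\Delta_1$.*

*Proof.* The squared distance from $\Delta_1$ is

$$L(w)=\sum_{S}\frac{\sum_{i,j\in S}k_ik_j(w_i-w_j)^2}{2\sum_{i\in S}k_i},$$

where $S$ runs over the cells of $\Delta_1$. For $w\in\Delta_2$, self-adjointness gives $L(F(w))\le L(w^2)/16$. For distinct $u,v\in[-2,2]$ we have $|u^2-v^2|<4|u-v|$. So $L(F(w))<L(w)$ whenever $L(w)>0$, and $L(F(w))=0$ otherwise. A point maximizing $L$ on $\Lambda$ has a preimage in $\Lambda$, so the maximum is zero. ∎

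**Proof of Theorem 2.** The set $\mathcal A=\bigcap_tF^t(K)$ is compact and satisfies $F(\mathcal A)=\mathcal A$. Two nodes share a cell of $\Pi^*$ exactly when their coordinates agree on $\mathcal A$. Lemma 5 gives $\mathcal A\subset\Delta(1/4)$, which is the second inclusion.

The fixed point $-\mathbf 1$ is interior to $K$, so its local unstable manifold lies in $\mathcal A$. The tangent space $E^u$ of this manifold is spanned by the eigenvectors with $|\lambda|>1/2$. By (9), all but finitely many points of the manifold lie in $B_{\Pi^*}$. This set is a closed cone, invariant under translation by $\mathbf 1$, so it contains $E^u$. A vector space covered by finitely many subspaces lies in one of them. Hence $\Delta(1/2)\subset\Delta_{\Pi^*}$. ∎

**Proof of Theorem 3.** Put $\rho=n/M$ and $\rho'=n/(M-1)$. Let $\Delta_4$ be the balanced subspace of the four groups. On its orthogonal complement, $P$ has eigenvalues $0$ and $-1/(M-1)$. Let $\Delta_{\rm sym}$ be the balanced subspace with cells $S_1\cup S_3$ and $S_2\cup S_4$. On it, $P$ has eigenvalues $1$ and $\rho-\rho'\in(-1/(M-1),0)$.

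For $M\ge5$ and $\varepsilon\ge3/4$, all these eigenvalues other than $1$ give $|\lambda|\le1/4$. By Lemma 5, $\mathcal A\subset\Delta_4$, and every limit set in $\Delta_{\rm sym}$ lies on the diagonal.

(a) By Theorem 1, it suffices to show that every balanced subspace properly contained in $\Delta_4$ lies in $\Delta_{\rm sym}$. Consider the corresponding partition.

- If $S_1$ and $S_4$ share a cell, all neighbours of $S_1$ lie in it. Balance forces $S_2$, and then $S_3$, into that cell. The case of $S_2$ and $S_3$ is symmetric. From now on exclude these two cases.
- The groups $S_1$ and $S_2$ cannot share a cell, since $S_1$ would have neighbours in it and $S_2$ would have none. The same holds for $S_3$ and $S_4$.
- If $S_2$ and $S_4$ share a cell, comparing their connections to the cell of $S_1$ shows that $S_1$ and $S_3$ share a cell. The converse follows by comparing connections to the cell of $S_4$.

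This proves (a).

(b) Consider vectors with values $(\alpha,\beta,-\beta,-\alpha)$ on $(S_1,S_4,S_2,S_3)$. On them, $P$ acts as

$$\begin{pmatrix}1-\rho'&\rho'\\1-\rho&-\rho\end{pmatrix}.$$

With $\bar\rho=(\rho+\rho')/2<1$, the characteristic polynomial is

$$q(\theta)=\theta^2+(2\bar\rho-1)\theta-2\bar\rho+2\rho\rho',\qquad\rho\rho'\le\bar\rho^2.$$

If $\bar\rho\le2/3$, then $q(1/2)\le2\bar\rho^2-\bar\rho-1/4<0$. So there is a root $\theta>1/2$, which gives $\lambda>1/2$.

If $\bar\rho>2/3$, then $q(-4/5)\le2(\bar\rho-3/5)(\bar\rho-6/5)<0$. So there is a root $\theta<-4/5$, which gives $\lambda<-1/2$ for $\varepsilon\ge5/6$.

In both cases the eigenvector lies in $E^u$, and $E^u\subset\Delta_{\Pi^*}$ for every $\varepsilon$. We have $\alpha\beta\ne0$, because the off-diagonal entries of the matrix are nonzero. Also $\alpha=\beta$ would force $\rho=0$, and $\alpha=-\beta$ would force $\rho'=1$. The four values are therefore distinct, and $\Delta_{\Pi^*}=\Delta_4$. ∎

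## 7. Conclusions and discussions

Singh and Jalan showed, on their rewired networks, that a common coupling environment produces clusters. Theorem 1 shows that it is also necessary, on every connected network and at all but finitely many couplings, for limit sets with a dense orbit other than finitely many periodic orbits. Theorem 2 identifies the globally stable clusters from the spectrum. Theorem 3 and Eq. (3) make the transition from self-organized to driven clusters exact.

For transcendental $\varepsilon$, Theorem 4 says more. An infinite limit set with a dense orbit is Zariski dense in its balanced subspace. Its clusters then satisfy no polynomial relation with one another. This excludes, for example, exact lag synchronization.

The results have limits. They concern exact synchronization for $f(x)=4x(1-x)$, and not phase synchronization. We give no explicit bound on the exceptional set $\mathcal E$. Theorem 2 leaves a gap when $\Delta(1/2)\ne\Delta(1/4)$, and Theorem 3(a) does not say which alternative a random initial condition selects. Other local maps and delayed coupling are natural next cases.
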